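\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,url,hyperref}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=20mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\Perm}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\cyc}{\mathrm{cyc}}
\renewcommand{\setminus}{\smallsetminus}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary approach to squares of classes in alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without characters or machine computation, of the theorem of Larsen and Tiep that for large $n$, any two conjugacy classes $C$, $D$ of $\AAA_n$ contained in the same split class of $\SSS_n$ satisfy $CD\supseteq \AAA_n\setminus\{1\}$. The argument applies to every cycle type with at most $n/240$ cycles.
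\end{abstract}

\maketitle

\section{Introduction}

Write $\SSS_n$ and $\AAA_n$ for the symmetric and alternating groups of degree $n$. By an observation of Gleason \cite{Husemoller}, every even permutation is a product of two $n$-cycles. Bertram \cite{Bertram} showed that shorter cycles suffice, and Larsen and Shalev \cite{LS1,LS2} showed that the $\SSS_n$-class of almost every permutation has square $\AAA_n$.

A class of $\SSS_n$ whose cycle lengths are odd and distinct splits into two classes of $\AAA_n$. The main covering theorem of Larsen and Tiep \cite[Theorem~3]{LT} says that, for large $n$, each non-trivial even permutation is a product of two elements of such a class, with each factor in a prescribed half. For targets with few fixed points, their proof rests on the character bounds of \cite{LS1} and the zeta function estimate of \cite{LiS}. For the other targets it uses a packing construction with eight kinds of pieces. That construction depends on the case of $n$-cycles, which is settled by further character estimates and a computer calculation.

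This note gives a direct construction which works for all targets and uses only basic facts about cycles and signs. The first step is a proof by induction of \cite[Theorem~1]{LT}.

\begin{theor}
\label{cycles}
If $n\ge 7$ is odd, then $CD\supseteq \AAA_n\setminus\{1\}$ for any two $\AAA_n$-classes $C$, $D$ of $n$-cycles, equal or not.
\end{theor}

The construction then yields the following. Here and below, fixed points count as cycles.

\begin{theor}
\label{few}
If $x,y\in\SSS_n$ have the same cycle type, with at most $n/240$ cycles, then $x^{\AAA_n}y^{\AAA_n}\supseteq \AAA_n\setminus\{1\}$.
\end{theor}

Two consequences are explicit forms of \cite[Theorems~3 and~4]{LT}.

\begin{theor}
\label{split}
Let $n\ge 240^2$, let $x\in\AAA_n$ satisfy $x^{\AAA_n}\ne x^{\SSS_n}$, and let $y\in x^{\SSS_n}$. Then $x^{\AAA_n}y^{\AAA_n}\supseteq \AAA_n\setminus\{1\}$.
\end{theor}

\begin{theor}
\label{normal}
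A normal subset $W$ of $\AAA_n$ with $|W|\ge 4^n n^{-n/240}|\AAA_n|$ satisfies $W^2\supseteq\AAA_n\setminus\{1\}$. In particular, this holds if $n$ is large and $|W|\ge e^{-n^\alpha}|\AAA_n|$ for some $\alpha\le 1$.
\end{theor}

The covering numbers in \cite[Theorem~5]{LT} are derived there, for $n\ge 7$, in a few lines from Theorems~\ref{cycles} and~\ref{split}. The remaining result of that paper, \cite[Theorem~2]{LT}, plays no part in our proofs. We include a short independent proof of it, which also avoids \cite{LS1}, in the last section.

\begin{theor}
\label{characters}
Fix $\epsilon>0$, and let $n$ be large in terms of $\epsilon$. Then $|\chi(x)|\le\chi(1)^\epsilon$ for all irreducible characters $\chi$ of $\AAA_n$ and all $x\in\AAA_n$ with $x^{\AAA_n}\neq x^{\SSS_n}$.
\end{theor}

The closest result to Theorem~\ref{few} is due to Keller, Lifshitz, Marmor, and Sheinfeld \cite[Theorem~1]{KLMS}. Improving on \cite{KLS}, they prove that $(x^{\AAA_n})^2\supseteq\AAA_n\setminus\{1\}$ when $x\in\AAA_n$ has at most $cn$ cycles, for an unspecified $c>0$. Their proof uses character bounds, hypercontractivity, and a theorem of Dona \cite{Dona}, and it quotes \cite[Theorem~3]{LT} for split classes. Dona's theorem is proved without characters, through seven successive reductions. It allows the two factors to have different types, but requires the target class to be large.

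Several of our ingredients have precedents. Cancelling cycles against fixed points of the target, and lengthening cycles two points at a time, both occur in \cite{LT}, which refines \cite[Proposition~6.1]{LS2}. Cycles are laid out along a line, and partial solutions glued together, in \cite{Dona}. Short cycles are removed by prescribing the factors on a non-invariant set in \cite{KLS,KLMS}; where those papers complete the factors by hypercontractivity, we do so greedily. A similar step-by-step construction is used by F\'eray and Rattan \cite[\S3]{FR} to count factorizations into two cycles.

\section{Long cycles}

Permutations are composed from right to left. For finite sets $Y\subseteq X$ we regard $\Perm(Y)$ as a subgroup of $\Perm(X)$, and a \emph{long cycle on $Y$} is a $|Y|$-cycle in $\Perm(Y)$. Following \cite{LT}, we call $g\in\Alt(X)$ \emph{covered by} a partition $\lambda$ of $|X|$ if $g\in c^{\Alt(X)}d^{\Alt(X)}$ for all $c,d\in\Perm(X)$ of type $\lambda$. This property is invariant under conjugation by $\Perm(X)$, so it depends only on the cycle type of $g$.

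We use two standard facts.
\begin{enumerate}
\item[(F1)] If a set of transpositions, viewed as edges, forms a forest on $X$, then the orbits of their product, in any order, are the components of the forest.
\item[(F2)] Let $W_1,\ldots,W_r$ be sets such that consecutive ones share exactly one point and all other pairs are disjoint, and let $e_i\in\Perm(W_i)$. The orbits of the product of the $e_i$, in any order, are obtained from the orbits of the $e_i$ by uniting the two which meet at each shared point.
\end{enumerate}
Indeed, in (F1) each successive factor joins two cycles. Writing each cycle of each $e_i$ as a product of transpositions along a path gives (F2).

The two halves of a split class are controlled by the following observation.

\begin{lem}
\label{sandwich}
Let $Y\subseteq X$, with $|Y|\ge 3$ odd, and let each of $p,q\in\Perm(X)$ move at most one point of $Y$. Suppose that $p\gamma$ and $\gamma q$ have type $\lambda$ for all long cycles $\gamma$ on $Y$. If $h\in\Alt(Y)$ is covered by $(|Y|)$, then $phq$ is covered by $\lambda$.
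\end{lem}

\begin{proof}
Choose $y\in Y$ so that $p$ fixes $Y\setminus\{y\}$ pointwise. Any two long cycles $\gamma,\gamma'$ on $Y$ are conjugate by some $\pi\in\Perm(Y\setminus\{y\})$. As $\pi$ commutes with $p$, it also conjugates $p\gamma$ to $p\gamma'$. The centralizer $\langle\gamma\rangle$ of $\gamma$ in $\Perm(Y)$ lies in $\Alt(Y)$, so $\pi$ is even exactly when $\gamma$ and $\gamma'$ lie in the same one of the two $\Alt(Y)$-classes of long cycles.

Hence, given $c$ of type $\lambda$, there is an $\Alt(Y)$-class $C$ of long cycles with $pC\subseteq c^{\Alt(X)}$. Likewise, given $d$ of type $\lambda$, there is one, $D$, with $Dq\subseteq d^{\Alt(X)}$. Since $h\in CD$, we have $phq\in (pC)(Dq)$.
\end{proof}

This is enough for Theorem~\ref{cycles}.

\begin{proof}
We show by induction on odd $n\ge5$ that $(n)$ covers every $g\in\AAA_n\setminus\{1\}$ which is not of type $(2,2,1)$.

For $n=5$, let $C$ be the class of $\gamma=(1,2,3,4,5)$ and $C'$ the other class of $5$-cycles, so that $\gamma^{-1}\in C$ and $\gamma^2\in C'$. Taking $\tau=(1,2)$, $(1,2,3)$, $(1,2,4)$ in the product $\gamma\cdot\tau\gamma^{-1}\tau^{-1}$ gives
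$$(1,3,2)\in CC',\qquad (1,4,2)\in C^2,\qquad (1,4,3,5,2)\in C^2\cap C.$$
Also $\gamma^2\in C^2\cap C'$ and $\gamma^3\in CC'$. Conjugation by an odd permutation interchanges $C^2$ and $C'^2$ and preserves $CC'=C'C$, so each of these sets contains all $3$-cycles and all $5$-cycles.

For $n\ge 7$, let $Y=\{1,\ldots,n-2\}$, $y=n-1$, and $z=n$. For distinct $x,x'\in Y$ we have
\begin{align*}
1&=(x,y,z)(x,z,y), & (x,y)(x',z)&=(x,y,z)(x',y,z),\\
(x,y,z)&=(x,z,y)(x,z,y), & (x,y,x')&=(x,y,z)(x',z,y).
\end{align*}
Each identity has the form $t=qp$, where by (F2) the $3$-cycles $p$ and $q$ satisfy the hypotheses of Lemma~\ref{sandwich} with $\lambda=(n)$. So if $h\in\Alt(Y)$ is covered by $(n-2)$, then $ht$, which is conjugate to $phq$, is covered by $(n)$. It remains to obtain the type of $g$ in this way from some $h\neq1$ not of type $(2,2,1)$.

If $g$ has at least two fixed points, delete two of them and take $t=1$. This fails only for the type $(2,2,1,1,1)$, which arises as $(1,3,2)(1,6,2)=(1,6)(2,3)$. Otherwise $g$ moves at least six points. If it has a cycle of even length, then it has two; shorten each by one and take $t=(x,y)(x',z)$, with $x$ and $x'$ on the shortened cycles. If it has none, shorten a non-trivial cycle by two and take $t=(x,y,z)$, with $x$ on that cycle. In both cases $h$ still moves at least two points. It is not of type $(2,2,1)$, since it has either two cycles of odd length or no cycle of even length.
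\end{proof}

We shall apply the theorem in a form which allows $|Y|$ to be even.

\begin{prop}
\label{last}
Let $y\in Y\subseteq X$, with $|Y|\ge 7$, and let $p,q\in\Perm(X)$ fix $Y\setminus\{y\}$ pointwise. Suppose that $p\gamma$ and $\gamma q$ have type $\lambda$ for all long cycles $\gamma$ on $Y$. Then $phq$ is covered by $\lambda$ for every $h\in\Alt(Y)\setminus\{1\}$.
\end{prop}

\begin{proof}
For $|Y|$ odd, combine Lemma~\ref{sandwich} and Theorem~\ref{cycles}. For $|Y|$ even, choose $u\in Y\setminus\{y,h(y),h^{-1}(y)\}$ and set $v=h(u)$. Then $h'=(y,v)h(y,u)$ is even and fixes $y$. It is non-trivial, since $(y,v)(y,u)$ either is trivial or maps $y$ to $u$, and so differs from $h$. Now apply Lemma~\ref{sandwich} and Theorem~\ref{cycles} to the set $Y\setminus\{y\}$ and the factorization
$$phq=p(y,v)\cdot h'\cdot (y,u)q.$$
This is allowed because $(y,v)\gamma'$ and $\gamma'(y,u)$ are long cycles on $Y$ whenever $\gamma'$ is a long cycle on $Y\setminus\{y\}$.
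\end{proof}

\section{Prescribed cycles}

A factorization $h=cd$ amounts to a choice of one permutation $a$, with $c=ha$ and $d=a^{-1}$. We choose $a$ one value at a time. For $U\subseteq W$, the arrows $u\to a(u)$ of an injection $a\colon U\to W$ divide $W$ into cycles and paths, where a path may be a single point. Each path starts outside $a(U)$ and ends outside $U$.

\begin{lem}
\label{greedy}
Let $h\in\Alt(W)$ and $U\subsetneq W$, and let $a\colon U\to W$ be an injection such that $a$ and $ha$ have equally many cycles. Then $a$ can be extended to a permutation of $W$ in such a way that $a$ and $ha$ each gain exactly one cycle.
\end{lem}

\begin{proof}
For $u\notin U$, exactly one choice of $a(u)\in W\setminus a(U)$ creates a cycle of $a$, namely the start of the path ending at $u$. Similarly, exactly one choice creates a cycle of $ha$. While $|W\setminus U|\ge 3$ we can avoid both, so we may assume $|W\setminus U|\le 2$.

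If one point remains, the unique extension works. If two remain, there are two extensions, each of which adds one or two cycles to $a$ and one or two to $ha$. The extensions have opposite signs, so one of them adds a single cycle to $a$. It also adds a single cycle to $ha$, because $ha$ and $a$ have the same sign.
\end{proof}

The case $U=\varnothing$ is Gleason's result. Starting instead from cycles placed in general position gives the following.

\begin{lem}
\label{local}
Let $h\in\Alt(W)$ and $y\in W$, and let $\nu$ be a possibly empty partition such that $h$ moves at least $6|\nu|$ points.
\begin{enumerate}[\rm(i)]
\item There is a factorization $h=cd$ in $\Perm(W)$ such that, in each of $c$ and $d$, the cycles not containing $y$ have type $\nu$.
\item If $x\ne y$ is moved by $h$ and $s\ge 2$ is a part of $\nu$, we can also arrange that, in each of $c$ and $d$, the cycle containing $x$ has length $s$ and does not contain $y$.
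\end{enumerate}
\end{lem}

\begin{proof}
Call two distinct points \emph{adjacent} if $h$ maps one to the other. We select two sets $A$ and $B$, each consisting of $|\nu|$ points which are moved by $h$ and different from $y$, and put $U=A\cup B$.

For (i), we take $A$ and $B$ disjoint, with no two points of $U$ adjacent. The points can be chosen one at a time, since each choice must avoid at most $3(2|\nu|-1)+1<6|\nu|$ points. For (ii), where $|\nu|\ge2$, we begin with a moved point
$$u\notin\{h^{-2}(x),\,h^{-1}(x),\,x,\,h(x),\,h^{-1}(y),\,y\},$$
put $x,u$ in $A$ and $x,h(u)$ in $B$, and choose the other points as before. Then $A\cap B=\{x\}$, and $\{u,h(u)\}$ is the only adjacent pair in $U$.

Choose $\alpha\in\Perm(A)$ and $\beta\in\Perm(B)$ of type $\nu$. For (ii), require that $x$ lie on an $s$-cycle of each, with $\alpha(x)=u$ and $\beta(x)=h(u)$. Define $a\colon U\to W$ by
$$a=\alpha\ \text{ on } A,\qquad ha=\beta\ \text{ on } B;$$
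in case (ii) the two rules agree at $x$. If $w\in B\setminus A$, then $\beta(w)$ is a moved point adjacent to no point of $U$, so $a(w)=h^{-1}\beta(w)\notin U$. In the same way, $ha(w)=h\alpha(w)\notin U$ for $w\in A\setminus B$. Therefore $a$ is injective, its cycles are those of $\alpha$, and the cycles of $ha$ are those of $\beta$.

Extend $a$ by Lemma~\ref{greedy} and set $c=ha$, $d=a^{-1}$. As $y\notin U$, it lies on the new cycle of each.
\end{proof}

\section{Classes with few cycles}

\begin{prop}
\label{construction}
Suppose that the parts of $\lambda\vdash n$ can be divided into $r\ge1$ groups, the $i^{\mathrm{th}}$ consisting of a part $m_i$ and a possibly empty partition $\nu_i$, such that
\begin{equation}
\label{room}
m_i\ge 6|\nu_i|+35.
\end{equation}
Then every $g\in\AAA_n\setminus\{1\}$ is covered by $\lambda$.
\end{prop}

The idea is to write $g$ as a product of transpositions $(j,j+1)$ and to cut this word into even pieces, one for each group and a short one at the end. Lemma~\ref{local} factors the $i^{\mathrm{th}}$ piece so as to supply the cycles of type $\nu_i$, most of the $m_i$-cycle, and the few points still missing from the $m_{i-1}$-cycle. The last piece selects the $\AAA_n$-classes, by Proposition~\ref{last}.

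\begin{proof}
We use induction on the number of parts. If $\lambda=(n)$, apply Proposition~\ref{last} with $p=q=1$. Otherwise, let $\rho=\nu_1$ if $\nu_1$ is non-empty and $\rho=(m_1)$ if it is empty, and let $f$ be the number of fixed points of $g$.

Suppose $f\ge|\rho|$. Take a permutation $e$ of type $\rho$ on a set of $|\rho|$ fixed points of $g$, and let $X'$ be the complement of this set. Deleting $\rho$ from $\lambda$ leaves a partition $\lambda'$ which satisfies the hypothesis, and so covers $g|_{X'}$. Since $\Perm(X')$ contains odd elements, any two permutations of type $\lambda$ are $\AAA_n$-conjugate to $c'e$ and $d'e^{-1}$ respectively, for some $c',d'\in\Perm(X')$ of type $\lambda'$. Hence $\lambda$ covers $g$. From now on, we assume $f<|\rho|$.

\smallskip
\emph{Cutting.} After conjugation, the orbits of $g$ are intervals of $\{1,\ldots,n\}$, and its fixed points, if any, are $1,\ldots,f-1$ and $n$. Let $J$ be the set of $j$ such that $j$ and $j+1$ lie in the same orbit. By (F1), the product of the transpositions $t_j=(j,j+1)$, $j\in J$, in any order, has the same type as $g$. In particular $|J|$ is even and positive.

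Call the first, third, fifth, \ldots\ elements of $J$ \emph{nodes}. Consecutive elements of $J$ differ by at most $2$, and $\max J\ge n-2$. So consecutive nodes differ by at most $4$, and the last node is at least $n-4$. The first node is $j_0=\max(f,1)$. We have $j_0<m_1$, and $j_0\le|\nu_1|$ if $\nu_1$ is non-empty. As $\lambda\ne(n)$, it follows that $j_0\le n-35$.

Put $N_i=\sum_{l\le i}(m_l+|\nu_l|)$. For $1\le i<r$, let $x_i$ be the largest node less than $N_i$, and let $x_r$ be the largest node less than $n-5$. The numbers $s_i=N_i-x_i+1$ satisfy
\begin{equation}
\label{overhang}
2\le s_i\le 5\quad(1\le i<r),\qquad 7\le s_r\le 10.
\end{equation}
With $x_0=1$ and $x_{r+1}=n$, we have $x_0<x_1<\cdots<x_{r+1}$. For $1\le i\le r+1$, define
$$W_i=\{x_{i-1},\ldots,x_i\},\qquad h_i=\prod_{j\in J,\ x_{i-1}\le j<x_i}t_j\in\Perm(W_i),$$
with the factors in increasing order. Each $h_i$ is even, since we cut only at nodes. Also $h_{r+1}\neq 1$, since $x_r\in J$.

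\smallskip
\emph{Factoring.} For $i\le r$, the permutation $h_i$ moves every $j$ with $\max(j_0,x_{i-1})\le j<x_i$, because $t_{j-1}$ or $t_j$ is one of its factors. If $\nu_1$ is non-empty, then $h_1$ therefore moves at least $x_1-j_0\ge m_1-9\ge 6|\nu_1|$ points. For $2\le i\le r$, by \eqref{room} and \eqref{overhang}, the number of points moved by $h_i$ is at least
$$x_i-x_{i-1}=m_i+|\nu_i|+s_{i-1}-s_i\ge 7|\nu_i|+25+s_{i-1}\ge 6(|\nu_i|+s_{i-1}).$$

Apply Lemma~\ref{local}(i) to $h_1$, with $\nu=\nu_1$ and $y=x_1$. For $2\le i\le r$, apply Lemma~\ref{local}(ii) to $h_i$, with $\nu=\nu_i\cup(s_{i-1})$, $s=s_{i-1}$, $x=x_{i-1}$, and $y=x_i$. For $1\le i\le r$ we obtain $h_i=c_id_i$ in $\Perm(W_i)$, where each of $c_i$ and $d_i$ consists of
\begin{itemize}
\item cycles of type $\nu_i$;
\item if $i\ge2$, a cycle of length $s_{i-1}$ through $x_{i-1}$;
\item one more cycle, through $x_i$, whose length must be $m_i-s_i+1$.
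\end{itemize}

\smallskip
\emph{Gluing.} Let $c$ and $d$ be the products of the $c_i$ and of the $d_i$ over $i=r,r-2,\ldots$, and let $\tilde c$ and $\tilde d$ be the corresponding products over $i=r-1,r-3,\ldots$. Within each of these products the factors have disjoint supports. Set
$$p=d\tilde c,\qquad q=\tilde d c.$$
Both fix $W_{r+1}\setminus\{x_r\}$ pointwise. Let $\gamma$ be a long cycle on $W_{r+1}$, which has $s_r\ge7$ points. By (F2), in each of $p\gamma$ and $\gamma q$, a cycle of length $m_i-s_i+1$ is united at $x_i$ with one of length $s_i$, for $1\le i\le r$, to give a cycle of length $m_i$. The cycles of type $\nu_i$ are unaffected. Thus $p\gamma$ and $\gamma q$ have type $\lambda$, and Proposition~\ref{last} shows that $\lambda$ covers $ph_{r+1}q$.

Finally, $h_{r+1}$ commutes with $\tilde c$, so
$$d^{-1}(ph_{r+1}q)d=h_{r+1}\cdot\tilde c\tilde d\cdot cd=(h_{r+1}h_{r-1}\cdots)(h_rh_{r-2}\cdots).$$
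This is a product of all the $t_j$, $j\in J$, each taken once, and so it has the same type as $g$.
\end{proof}

To deduce Theorem~\ref{few}, we need only form the groups.

\begin{proof}
Let $\lambda\vdash n$ have $k\le n/240$ parts. Start one group with each part $m_i\ge35$, and add the smaller parts one at a time to any group for which \eqref{room} remains true. If some part cannot be placed, then at that moment every group has $m_i<6(|\nu_i|+34)+35$, and hence
$$m_i+|\nu_i|<7|\nu_i|+239.$$
The parts of $\nu_i$ are at most $34$, and $7\cdot34<240$, so the average part in each group is less than $240$. The unplaced parts are also less than $240$. This gives $n<240k$, a contradiction. So Proposition~\ref{construction} applies.
\end{proof}

Theorems~\ref{split} and~\ref{normal} follow by counting cycles.

\begin{proof}
If $x\in\AAA_n$ and $x^{\AAA_n}\neq x^{\SSS_n}$, then the $k$ cycles of $x$ have distinct odd lengths, so $k^2\le n$. For $n\ge240^2$ this gives $k\le n/240$, and Theorem~\ref{split} follows from Theorem~\ref{few}.

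For Theorem~\ref{normal}, let $\cyc(\sigma)$ be the number of cycles of $\sigma$. For $n\ge2$,
$$\sum_{\sigma\in\SSS_n}n^{\cyc(\sigma)}=n(n+1)\cdots(2n-1)=n!\binom{2n-1}{n}\le 4^n|\AAA_n|.$$
So fewer than $4^nn^{-n/240}|\AAA_n|$ permutations have more than $n/240$ cycles, and $W$ contains a class to which Theorem~\ref{few} applies.
\end{proof}

\section{Character values}

This section is independent of the preceding ones. It proves Theorem~\ref{characters} from the branching rule, the hook length formula, the determinantal formula, and the rule for restriction to $\AAA_n$; see \cite[Chapter~2]{JK}.

\begin{proof}
Let $\chi$ be a constituent of the restriction to $\AAA_n$ of the irreducible character $\chi_\mu$ of $\SSS_n$. Then $\chi(1)\ge\chi_\mu(1)/2$, and $\chi$ is the whole restriction unless $\mu$ equals its transpose. Transposing if necessary, we may assume that $\mu$ has $\ell\le\mu_1$ parts. Put $d=n-\mu_1$ and $t=\lfloor n^{2/3}\rfloor$.

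A diagram with $a$ boxes in its first row and $b\le a$ other boxes has at least $\binom ab$ standard tableaux. Indeed, we can begin the first row with $1,\ldots,b$ and use any $b$ of the remaining entries for the lower rows.

Suppose $d\ge t$. If $\mu_1\ge 2t$, then $\mu$ contains such a diagram with $a=2t$ and $b=t$, so $\chi_\mu(1)\ge2^t$. If $\mu_1<2t$, then all hook lengths are less than $4t$, and $\chi_\mu(1)\ge n!/(4t)^n\ge 2^t$ for large $n$. On the other hand, $x$ has at most $\sqrt n$ cycles, of distinct lengths, so column orthogonality gives $|\chi(x)|^2\le|C_{\AAA_n}(x)|\le n^{\sqrt n}$. The required bound follows, since $\sqrt n\log n=o(t)$.

The case $d=0$ is trivial, so suppose $1\le d<t$. For large $n$, the partition $\mu$ differs from its transpose, and $\chi(1)\ge\binom{n-d}{d}\ge(n^{1/3}-1)^d$. It therefore suffices to show that $|\chi_\mu(x)|\le 8^d$. The determinantal formula states that
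$$\chi_\mu(x)=\sum_{w\in\SSS_\ell}\mathrm{sgn}(w)\,\pi_w(x),$$
where $\pi_w(x)$ is the number of ways to distribute the cycles of $x$ among $\ell$ ordered blocks so that the $i^{\mathrm{th}}$ block has $\mu_i-i+w(i)$ points.

A non-zero term has $w(i)\ge i-\mu_i$ for all $i$. These bounds increase with $i$, so if we choose $w(\ell),\ldots,w(2)$ in turn, there are at most $\mu_i+1\le 2^{\mu_i}$ choices for $w(i)$. Hence at most $2^d$ terms are non-zero. In each of them, the blocks after the first have at most $d$ points in total, so a $j$-cycle fits in at most $\lfloor d/j\rfloor$ of these blocks. Since the cycle lengths of $x$ are distinct,
$$\pi_w(x)\le\prod_{j=1}^d\Bigl(1+\frac dj\Bigr)=\binom{2d}{d}\le4^d.$$
Thus $|\chi_\mu(x)|\le 8^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bertram}
E.~Bertram,
Even permutations as a product of two conjugate cycles.
\textit{J.\ Combin.\ Theory Ser.\ A} \textbf{12} (1972), 368--380.

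\bibitem{Dona}
D.~Dona,
Products of three conjugacy classes in the alternating group.
arXiv:2505.06012.

\bibitem{FR}
V.~F\'eray and A.~Rattan,
On products of long cycles: short cycle dependence and separation probabilities.
arXiv:1211.6630.

\bibitem{Husemoller}
D.~Husemoller,
Ramified coverings of Riemann surfaces.
\textit{Duke Math.\ J.} \textbf{29} (1962), 167--174.

\bibitem{JK}
G.~James and A.~Kerber,
\textit{The representation theory of the symmetric group}.
Encyclopedia of Mathematics and its Applications, 16. Addison-Wesley, Reading, Mass., 1981.

\bibitem{KLMS}
N.~Keller, N.~Lifshitz, A.~Marmor, and O.~Sheinfeld,
The robust Thompson's conjecture for alternating groups.
arXiv:2609.31453.

\bibitem{KLS}
N.~Keller, N.~Lifshitz, and O.~Sheinfeld,
Improved covering results for conjugacy classes of symmetric groups via hypercontractivity.
arXiv:2310.18107.

\bibitem{LS1}
M.~Larsen and A.~Shalev,
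Characters of symmetric groups: sharp bounds and applications.
\textit{Invent.\ Math.} \textbf{174} (2008), 645--687.

\bibitem{LS2}
M.~Larsen and A.~Shalev,
Word maps and Waring type problems.
\textit{J.\ Amer.\ Math.\ Soc.} \textbf{22} (2009), 437--466.

\bibitem{LT}
M.~Larsen and Pham Huu Tiep,
Squares of conjugacy classes in alternating groups.
arXiv:2305.04806.

\bibitem{LiS}
M.~W.~Liebeck and A.~Shalev,
Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks.
\textit{J.\ Algebra} \textbf{276} (2004), 552--601.

\end{thebibliography}
\end{document}
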